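\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\bbP}{{\mathbb P}}
\newcommand{\bbQ}{{\mathbb Q}}
\newcommand{\bbR}{{\mathbb R}}
\newcommand{\kk}{{\mathbf k}}
\newcommand{\calA}{{\mathcal A}}
\newcommand{\calM}{{\mathcal M}}
\newcommand{\calO}{{\mathcal O}}
\newcommand{\calU}{{\mathcal U}}
\newcommand{\calV}{{\mathcal V}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\spe}{\operatorname{sp}}
\def\geq{\geqslant}
\def\leq{\leqslant}

\begin{document}

\title[Blowups of ruled surfaces]{Negative curves on arbitrary blowups of very general ruled surfaces}
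\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that if a very general ruled surface of genus $g$ is blown up at most $(g-1)/5$ times, at arbitrary and possibly infinitely near points, then every negative curve lies in a fiber. This proves bounded negativity for all these surfaces, in any characteristic, and determines their Mori cones.
\end{abstract}

\maketitle

\section*{Introduction}

Let $B$ be a smooth projective curve of genus $g\geq2$ over an uncountable algebraically closed field $\kk$ of any characteristic, and let $S=\bbP(V)\to B$ be the ruled surface defined by a vector bundle $V$ of rank two. For $e\in\{0,1\}$, the pairs $(B,V)$ with $V$ stable of degree $e$ have an irreducible moduli space $\calU_{g,e}$. A property holds for a \emph{very general} ruled surface of genus $g$ if, for both values of $e$, it holds outside a countable union of proper closed subsets of $\calU_{g,e}$.

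An \emph{$n$-fold blowup} $X\to S$ is a composition of $n$ blowups of points. We impose no condition on the centers. We write $E_1,\dots,E_n$ for the total transforms of the exceptional curves and $F$ for the class of a fiber of $X\to B$. An integral curve on $X$ is \emph{vertical} if it lies in a fiber and \emph{horizontal} otherwise. It is \emph{negative} if its self-intersection is negative. The \emph{Mori cone} of $X$ is the closed convex cone spanned by the classes of curves in $N^1(X)_\bbR$. It contains the \emph{positive cone} $Q(X)$, formed by the classes with non-negative square and non-negative degree with respect to an ample class.

The \emph{Bounded Negativity Conjecture} asserts that on each smooth complex projective surface the self-intersections of integral curves are bounded below (see \cite{BHK13}). A basic difficulty is to control what happens under blowups. Even when the curves on a surface are well understood, one must rule out curves of large degree with unexpectedly high multiplicities at special points. Harbourne constants were introduced in \cite{BDH15} to study this question. In positive characteristic, bounded negativity fails on some blowups of the plane \cite{CD22}.

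The general bounds available for blowups at arbitrary points depend on the curve, through its geometric genus \cite{Hao19} or its degree \cite{LP20,CF23}. For ruled surfaces, transversal arrangements of curves are treated in \cite{HS19}. An analogue of the $(-1)$-curves conjecture for very general centers is proposed in \cite[Conjecture 2.1]{HJSS24}, and partial results are in \cite{JKS25}. Some hypothesis on the genus is needed in any such statement, because the blowup of an elliptic ruled surface at one general point can have horizontal negative curves of large degree (see \cite{F06,CP12}). The recent proofs of Nagata's conjecture and of the qualitative Nagata--Biran conjecture \cite{OA26a,OA26b} give nef classes of square zero with equal multiplicities at very general points.

Here we allow all multiplicities and all positions of the centers.

\begin{theorem}\label{thm:main}
Let $n\geq1$ and $g\geq 5n+1$, and let $S$ be a very general ruled surface of genus $g$. Then on every $n$-fold blowup of $S$, every negative curve is vertical.
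\end{theorem}

\begin{corollary}\label{cor:main}
Let $S$ be as in Theorem \ref{thm:main}, and let $X$ be any $n$-fold blowup of $S$.
\begin{itemize}
\item[(a)] Every integral curve $C\subset X$ satisfies $C^2\geq -n$.
\item[(b)] The Mori cone of $X$ is spanned by $Q(X)$ and the components of the reducible fibers. A real class is nef if and only if it lies in $Q(X)$ and has non-negative degree on these components.
\item[(c)] Let $L$ be ample on $S$, let $p_1,\dots,p_n\in S$ be any distinct points, and let $\nu$ be the largest number of them in one fiber. Then the Seshadri constant of $L$ at these points is $\min\{L\cdot F/\nu,\ \sqrt{L^2/n}\}$.
\end{itemize}
\end{corollary}

The bound on $n$ has the right order of growth. Every ruled surface of genus $g$ has a section of self-intersection at most $g$ by \cite{N70}, so the conclusion of the theorem is false for $n=g+1$. We do not determine the exact threshold. By (b), the nef cone of $X$ depends only on the combinatorics of the fibers. This differs from blowups of the plane, where nefness can fail on a countable dense union of subvarieties of the parameter space \cite{Les14}.

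Since the centers may depend on $S$ in an unknown way, we cannot specialize them at will. We use only the fact that they vary with $2n$ parameters. We obtain $S$ from $B\times\bbP^1$ by many elementary transformations. Fixing the centers then costs control over just $2n$ of these transformations, and a torus action turns the multiplicity conditions into monomial ones. Next we degenerate $B$ and discard each uncontrolled transformation on its own elliptic tail. Finally we degenerate the remaining curve to a rational curve with $h=g-3n$ nodes. This last degeneration has $h$ free parameters, which range over a cube. Each horizontal curve of the limit surface obstructs nefness on a bounded open set of parameters, and the Hodge index theorem limits how many of these sets can meet. By Lebesgue's covering theorem they cannot cover the cube.

The idea that a node of the base curve supplies a continuous shearing parameter comes from \cite{OA26a} (see the exposition \cite{T26}), where a good value of the parameter is computed explicitly. Bounding the number of obstructing curves by the Picard number is familiar from the theory of Seshadri constants \cite{Sz01}. McMullen used a covering theorem in a similar spirit to find special lattices in torus orbits \cite{McM05}.

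Section \ref{sec:elementary} contains two lemmas on elementary transformations. Sections \ref{sec:weights} and \ref{sec:tails} carry out the first two specializations. The covering argument is in Section \ref{sec:covering}, and Section \ref{sec:nodal} completes the proofs.

\section{Elementary transformations of a product}\label{sec:elementary}

In this section and the next, $B$ is a smooth projective curve of genus $g$ over an arbitrary algebraically closed field, and $w$ is the affine coordinate on $\bbP^1$.

A \emph{configuration} is a tuple $q$ of points $q_i=(z_i,\varphi_i)\in B\times\bbP^1$, $1\leq i\leq k$, with distinct $z_i$. Let
\[
V_q\subset \calO_B\oplus\calO_B\,w=\calO_B^2
\]
be the sheaf of linear forms vanishing at the $q_i$. It has rank two and degree $-k$. The surface $\bbP(V_q)$ is the elementary transform of $B\times\bbP^1$ at the $q_i$, and it agrees with $B\times\bbP^1$ over the complement of the $z_i$. For a line bundle $M$ on $B$, the sections of $\Sym^aV_q\otimes M$ are the forms of degree $a$
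\[
f=\sum_{j=0}^a f_jw^j,\qquad f_j\in H^0(B,M),
\]
with multiplicity at least $a$ at every $q_i$. If $\varphi_i=0$ this means $\ord_{z_i}f_j\geq a-j$, and if $\varphi_i=\infty$ it means $\ord_{z_i}f_j\geq j$. A nonzero section defines a divisor on $\bbP(V_q)$ of self-intersection $2a\deg M-ka^2$.

For $g\geq2$ let $U_B(e)$ be the moduli space of stable bundles of rank two and degree $e$ on $B$. It is smooth and irreducible.

\begin{lemma}\label{lem:dominant}
Let $g\geq2$, $k\geq3g$ and $k\equiv e \pmod 2$. Then $(z,\varphi,N)\mapsto(z,V_q\otimes N)$ defines a dominant rational map
\[
B^k\times(\bbP^1)^k\times\Pic^{(k+e)/2}(B)\dashrightarrow B^k\times U_B(e).
\]
\end{lemma}

\begin{proof}
Take $q$ general and put $V=V_q$. Inside the sheaf of rational endomorphisms consider $\calA=\End(\calO_B^2)+\End(V)$. The quotient $\calA/\End(V)$ has length one at each $z_i$, where it is generated by a constant matrix that moves $\varphi_i$. The connecting map
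\[
H^0(\calA/\End(V))\to H^1(\End(V))
\]
is therefore the Kodaira--Spencer map of the family obtained by varying $\varphi$ with $z$ fixed. Its cokernel $H^1(\calA)$ is dual to $H^0(\omega_B\otimes\calA^\vee)$, and the trace form identifies $\calA^\vee$ with $\End(\calO_B^2)\cap\End(V)$.

Modulo scalar matrices, a matrix of regular $1$-forms is a section of $\omega_B\boxtimes T_{\bbP^1}$. It lies in $H^0(\omega_B\otimes\calA^\vee)$ exactly when this section vanishes at all the $q_i$. Since $h^0(\omega_B\boxtimes T_{\bbP^1})=3g\leq k$ and the $q_i$ are general, only scalar matrices do so. Thus the cokernel has dimension $g$.

The determinant is constant in the family, so the image of the Kodaira--Spencer map is the whole kernel of the trace $H^1(\End(V))\to H^1(\calO_B)$. Hence the family is versal among bundles with determinant $\calO_B(-\sum z_i)$. The stack of these bundles is smooth and irreducible, so the family contains the general stable one. Twisting by $N$ gives all determinants of degree $e$.
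\end{proof}

\begin{lemma}\label{lem:elliptic}
Let $g=1$ and $k=4$, with $(\varphi_2,\varphi_3,\varphi_4)=(0,1,\infty)$ and $\varphi_1$ arbitrary. If $\Sym^aV_q\otimes M$ has a nonzero section, then $\deg M\geq2a$.
\end{lemma}

\begin{proof}
Let $A\subset V_q$ be a line bundle. Its saturation in $\calO_B^2$ has globally generated dual, so it either has degree at most $-2$ or is spanned by a constant linear form. Such a form is nonzero at two of the points $0,1,\infty$. In both cases $\deg A\leq-2$. Since $\deg V_q=-4$, the elliptic ruled surface $\bbP(V_q)$ has invariant zero. By \cite[V.2.20]{Har77}, its effective classes are non-negative combinations of $F$ and a section $C_0$ with $C_0^2=0$. The given section has class $aC_0+(\deg M-2a)F$.
\end{proof}

\section{Monomial limits of the multiplicity conditions}\label{sec:weights}

A \emph{weight} on $B$ is a finite formal sum $\Psi=\sum_{x\in B}\psi_x\cdot x$, where each $\psi_x\colon[0,1]\to\bbR$ is the maximum of finitely many affine functions with rational coefficients. For rational $y$, the value $\Psi(y)$ is a $\bbQ$-divisor on $B$. We put
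\[
\textstyle\int\Psi=\sum_x\int_0^1\psi_x(y)\,dy.
\]
A \emph{corner} of $\Psi$ is a pair $(x,y)$ with $0<y<1$ such that $\psi_x$ is not differentiable at $y$. We say that $\Psi$ is \emph{$n$-bounded} if all $\psi_x$ are non-negative, $\sum_x\max\psi_x\leq n$, and $\Psi$ has at most $n$ corners.

Fix integers $a\geq1$ and $b$. A configuration $q$ of $k$ points, with the $z_i$ outside the support of $\Psi$, is \emph{$(\Psi,a,b)$-effective} if for some line bundle $M$ of degree $b$ there is a nonzero section $f$ of $\Sym^aV_q\otimes M$ with
\[
\dv(f_j)\geq a\Psi(j/a)\quad\text{whenever }f_j\neq0.
\]
It is equivalent to allow $\deg M\leq b$. This is a closed condition on $q$, by semicontinuity and the properness of $\Pic^b(B)$. The \emph{deficit} of the data $(\Psi,a,b,k)$ is
\[
\eta=\textstyle\int\Psi+\dfrac k2-\dfrac ba.
\]

The next lemma attaches a weight to any system of multiplicities. Its proof is a relative version of the computation of Newton--Okounkov polygons by Zariski decomposition in \cite{LM09,KLM12}. Let $\sigma$ be the section $w=\infty$.

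\begin{lemma}\label{lem:weight}
Let $Y\to B\times\bbP^1$ be an $n$-fold blowup whose centers lie over $x_1,\dots,x_n\in B$ and away from $\sigma$. Suppose that $a\sigma-\sum m_iE_i$ has non-negative degree on all vertical curves. Then there is an $n$-bounded weight $\Psi$, supported on the $x_i$, with the following properties.
\begin{itemize}
\item[(a)] $\int\Psi=\sum m_i^2/(2a^2)$.
\item[(b)] Let $f\in\calO_{B,x}[w]$ have degree $j\leq a$ and leading coefficient $f_j$. If the pullback to $Y$ of the curve $f=0$ contains $\sum_{x_i=x}m_iE_i$, then $\ord_xf_j\geq a\psi_x(j/a)$.
\item[(c)] For given $a$, $m_i$ and $x_i$, only finitely many weights $\Psi$ arise as $Y$ varies.
\end{itemize}
\end{lemma}

\begin{proof}
Fix $x\in B$, and let $n_x$ be the number of centers over $x$. In this proof $F$ is the fiber over $x$, which has $n_x+1$ components, and sums run over the centers above $x$. Put $\mu_i=m_i/a$. Both $E_i$ and $F-E_i$ are effective, so $0\leq\mu_i\leq1$.

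For $0\leq y\leq1$ let $D_y=y\sigma-\sum\mu_iE_i$. Consider the effective real divisors $W$ supported on $F$ such that $(D_y-W)\cdot Z\geq0$ for every component $Z$ of $F$. One of them is $\sum\mu_i(F-E_i)$. They form a closed set, stable under coefficientwise minimum, so there is a least one $N_y$. By minimality, the support of $N_y$ is not the whole fiber, and
\begin{equation}\label{eq:orth}
N_y\cdot Z=D_y\cdot Z\quad\text{for every component $Z$ of $N_y$.}
\end{equation}
Define $\psi_x(y)=N_y\cdot\sigma$. This is the coefficient in $N_y$ of the strict transform of the original fiber. We have $0\leq\psi_x\leq\sum\mu_i\leq n_x$.

The admissible pairs $(y,W)$ form a rational polyhedron. Hence the coefficients of $N_y$ are convex, continuous and piecewise affine with rational coefficients. They are non-increasing in $y$, because $\sigma\cdot Z\geq0$ for all $Z$. So the supports of the $N_y$ form a decreasing chain with at most $n_x+1$ members. Each support has negative definite intersection matrix, and then \eqref{eq:orth} shows that $N_y$ is affine on every interval where the support is constant. Thus $\psi_x$ has at most $n_x$ corners, and $\Psi$ is $n$-bounded. It depends only on $a$, the $m_i$, the $x_i$ and the combinatorial type of the blowup, which gives (c).

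On such an interval, \eqref{eq:orth} gives $\frac{d}{dy}N_y^2=2N_y\cdot\sigma=2\psi_x(y)$. By hypothesis $N_1=0$. The divisor $D_0-N_0$ is supported on $F$ and has non-negative degree on its components, so it is a multiple of $F$. Therefore $N_0^2=D_0^2=-\sum\mu_i^2$, and (a) follows by integration.

For (b), work over $\operatorname{Spec}\calO_{B,x}$ and regard $f$ as a section of $\calO(j\sigma)$. Its divisor on $Y$ is $\sum m_iE_i+H+W$, with $H$ horizontal, $W$ vertical, both effective, and $\sigma\not\subset H$. Since $aD_{j/a}-W$ is linearly equivalent to $H$, we get $W\geq aN_{j/a}$. Hence
\[
\ord_xf_j=(H+W)\cdot\sigma\geq aN_{j/a}\cdot\sigma=a\psi_x(j/a).\qedhere
\]
\end{proof}

We say that a ruled surface has \emph{type} $(a,m,c)$, where $a,c\geq1$ and $m=(m_1,\dots,m_n)$, if some $n$-fold blowup of it contains an integral curve $C$ with
\[
C\cdot F=a,\qquad C\cdot E_i=m_i,\qquad C^2=-c.
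\]
Blowups, and curves with these invariants on them, are parametrized by schemes of finite type. So in any family the surfaces of a given type form a constructible set, compatibly with extensions of the algebraically closed ground field.

\begin{proposition}\label{pro:weights}
Let $g\geq2$, and suppose that $\bbP(V)$ has type $(a,m,c)$ for general $V\in U_B(e)$. Let $k\geq\max\{3g,2n\}$ with $k\equiv e\pmod2$. Then there are a set $T\subset B$ of at most $n$ points, an $n$-bounded weight $\Psi$ supported on $T$, and an integer $b$, such that $(\Psi,a,b,k)$ has positive deficit and the following holds.
\begin{itemize}
\item[$(*)$] For all distinct $z_1,\dots,z_k\in B\setminus T$ and all $\varphi_{2n+1},\dots,\varphi_k\in\bbP^1$, there exist $\varphi_1,\dots,\varphi_{2n}\in\bbP^1$ for which the configuration is $(\Psi,a,b)$-effective.
\end{itemize}
\end{proposition}

\begin{proof}
We first fix the fibers containing the centers. Consider the pairs $(V,x)\in U_B(e)\times B^n$ for which the type is realized by a blowup whose $i$-th center lies over $x_i$. Among these choose an irreducible locally closed subset dominating $U_B(e)$, and a general point $(V,x)$ of it. Its fiber $U_x\subset U_B(e)$ over $x$ has codimension at most $n$ at $V$. Put $T=\{x_1,\dots,x_n\}$.

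Now let $z\in B^k$ be general. In particular no $z_i$ lies in $T$. Since $V$ is general, Lemma \ref{lem:dominant} gives $(\varphi,N)$ with $V\cong V_q\otimes N$. As $U_B(e)$ is smooth, the preimage of $U_x$ has codimension at most $n$ at $(\varphi,N)$. Its image in $(\bbP^1)^k$ therefore has dimension at least $k-n$.

Blowups of $\bbP(V_q)$ with centers over $x_1,\dots,x_n$ correspond to blowups $Y$ of $B\times\bbP^1$ with centers over the same points. These form a family of dimension $n$, because each center moves in a fiber. So a single $Y$ realizes the type for a set of $\varphi$ of dimension at least $k-2n$. After a change of coordinate on $\bbP^1$, its centers lie away from $\sigma$. The class $a\sigma-\sum m_iE_i$ has the same degrees as the horizontal curve $C$ on the fiber components over $T$. Hence Lemma \ref{lem:weight} applies and gives a weight $\Psi$.

The image of $C$ in $\bbP(V_q)$ is defined by a section of $\Sym^aV_q\otimes M$, where $b=\deg M$ is determined by
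\[
-c=2ab-ka^2-\sum m_i^2.
\]
By Lemma \ref{lem:weight}(a) the deficit is $c/(2a^2)>0$.

Let $\Lambda\subset\bigoplus_{j=0}^a\calO_Bw^j$ be the subsheaf of forms whose divisor on $Y$ contains $\sum m_iE_i$. The quotient has finite length and is supported on $T$, so $\Lambda$ is a point of a projective Quot scheme of quotients supported on $T$. For a point $\Lambda'$ of this scheme, let $\Phi(\Lambda')\subset(\bbP^1)^k$ be the set of $\varphi$ such that $(\Lambda'\cap\Sym^aV_q)\otimes M$ has a nonzero section for some $M\in\Pic^b(B)$. The pairs $(\Lambda',\varphi)$ with $\varphi\in\Phi(\Lambda')$ form a closed set, invariant under the scalings $w\mapsto\tau w$. We have shown that $\dim\Phi(\Lambda)\geq k-2n$.

As $\tau\to\infty$, the translates of $\Lambda$ tend to the sheaf $\Lambda_0$ spanned by the leading terms $f_jw^j$ of local sections of $\Lambda$. Since $(\bbP^1)^k$ is proper, semicontinuity of fiber dimension gives $\dim\Phi(\Lambda_0)\geq k-2n$. So the closed set $\Phi(\Lambda_0)$ surjects onto the product of some $k-2n$ of the factors of $(\bbP^1)^k$. By Lemma \ref{lem:weight}(b), all its points are $(\Psi,a,b)$-effective.

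There are finitely many possibilities for $\Psi$ and for the set of factors, so one choice works for a dense set of $z$. Renumber so that the omitted factors are the first $2n$. The image of the set of effective configurations under the map forgetting $\varphi_1,\dots,\varphi_{2n}$ is then both closed and dense. This is $(*)$.
\end{proof}

\section{Elliptic tails}\label{sec:tails}

We now remove the coordinates $\varphi_1,\dots,\varphi_{2n}$, over which $(*)$ gives no control. We use a degeneration of the kind familiar from limit linear series \cite{EH86}.

Let $B'$ be a smooth projective curve over an algebraically closed field $K$. Attach elliptic curves to it at distinct points $p_1,\dots,p_{3n}$. Let $B$ be the geometric generic fiber of a smoothing of this nodal curve over $K[[t]]$.

\begin{proposition}\label{pro:tails}
Let $\Psi$ be an $n$-bounded weight on $B$, supported on a set $T$ of at most $n$ points, and suppose that $(*)$ holds with $k\geq8n$. Then there are an $n$-bounded weight $\Psi'$ on $B'$ with $\int\Psi'=\int\Psi$, and a finite set $T'\subset B'$ containing its support, such that every configuration of $k-8n$ points over $B'\setminus T'$ is $(\Psi',a,b-4an)$-effective. The deficit is unchanged.
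\end{proposition}

\begin{proof}
For $x\in B$, let $r(x)\in B'$ be obtained by specializing $x$ and then contracting the tails. Put
\[
\Psi'=\sum_x\psi_x\cdot r(x),\qquad T'=r(T)\cup\{p_1,\dots,p_{3n}\}.
\]
Then $\Psi'$ is $n$-bounded and has the same integral as $\Psi$, and the assertion on the deficit follows. Since $T$ has at most $n$ points, we may assume that $p_1,\dots,p_{2n}\notin r(T)$.

Let $q'$ be a configuration of $k-8n$ points over $B'\setminus T'$, and lift it to $B\times\bbP^1$. For each $i\leq2n$, choose four points of $B$ that specialize to distinct points of the $i$-th tail, away from the node. Take one of them as $z_i$, and give the other three the coordinates $0,1,\infty$ in $\bbP^1$. By $(*)$, we can choose $\varphi_1,\dots,\varphi_{2n}$ so that the resulting configuration $q$ of $k$ points is effective. Let $f$ be a corresponding section of $\Sym^aV_q\otimes M$.

Make a finite base change over which all these data are defined, and take the minimal resolution of the total space. The special fiber becomes $B'+Z_1+\dots+Z_{3n}$, where $Z_i$ is a chain of rational curves followed by the $i$-th tail. The $Z_i$ are disjoint, and $Z_i$ meets $B'$ transversally at $p_i$.

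The points of $q$ extend to sections, and they define a vector bundle $\calV\subset\calO^2$ extending $V_q$. It restricts to $V_{q'}$ on $B'$, to a bundle as in Lemma \ref{lem:elliptic} on each of the first $2n$ tails, and to the trivial bundle on all other components. Twisting by components of the special fiber, we choose an extension $\calM$ of $M$ such that $f$ extends to a section of $\Sym^a\calV\otimes\calM$ that is nonzero on every component.

Let $\delta_i$ be the total degree of $\calM$ on $Z_i$. The degree of $\calM$ on each rational component of $Z_i$ is non-negative. So Lemma \ref{lem:elliptic} gives $\delta_i\geq2a$ for $i\leq2n$. Consequently
\[
M'=\calM|_{B'}\Big(\sum_{i>2n}\delta_ip_i\Big)
\]
has degree at most $b-4an$.

Regard $f|_{B'}$ as a nonzero rational section of $\Sym^aV_{q'}\otimes M'$. It suffices to show that each nonzero coefficient $f_j|_{B'}$ has divisor at least $a\Psi'(j/a)$. Write the divisor of $f_j$, as a section of $\calM$, in the form $H+W$, where $W$ is supported on $\bigcup Z_i$ and $H$ has no component in the special fiber. Both are effective, and $H$ contains the closure of $a\Psi(j/a)$. This gives the required inequality at all points except the $p_i$ with $i>2n$. For such an $i$, let $W_i$ be the part of $W$ supported on $Z_i$. Then
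\[
\delta_i=H\cdot Z_i+W_i\cdot Z_i=H\cdot Z_i-W_i\cdot B'.
\]
Hence the order at $p_i$ of $f_j|_{B'}$, as a section of $M'$, is at least
\[
W_i\cdot B'+\delta_i=H\cdot Z_i\geq a\sum_{r(x)=p_i}\psi_x(j/a).\qedhere
\]
\end{proof}

\section{Covering a cube}\label{sec:covering}

We use Lebesgue's covering theorem \cite[Chapter IV]{HW41} in the following form: if an $h$-dimensional cube is covered by finitely many open subsets, none of which meets two opposite faces, then some point lies in at least $h+1$ of them.

In this section the base curve is $\bbP^1$ over $\kk$. Fix distinct points $\alpha_1,\beta_1,\dots,\alpha_h,\beta_h$ on it, and a weight $\Theta=\sum\theta_p\cdot p$ such that
\begin{equation}\label{eq:theta}
\theta_p\geq0,\qquad\sum_p\max\theta_p\leq n,\qquad\text{$\Theta$ has $\kappa<h$ corners.}
\end{equation}
Call a point \emph{marked} if it is some $\alpha_i$ or $\beta_i$ or lies in the support of $\Theta$. Let $\ell\in\{2n,2n+1\}$, fix distinct unmarked points $u_1,\dots,u_\ell$, and put $d=\int\Theta+\ell/2$. For $\lambda\in\bbQ^h$ define the sheared weight
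\[
\Theta_\lambda(y)=\sum_p\theta_{\lambda,p}(y)\cdot p=\Theta(y)+\big(\tfrac12-y\big)\sum_{i=1}^h\lambda_i(\alpha_i-\beta_i).
\]
It has the same integral and the same corners as $\Theta$.

Given $\eta>0$, we say that $\lambda$ is \emph{$\eta$-obstructed} if there are an integer $a\geq1$, a nonzero form $f=\sum_{j=0}^af_jw^j$ with $f_j\in\kk(\bbP^1)$, and a $\bbQ$-divisor $\Delta$ supported away from the $u_i$, such that:
\begin{itemize}
\item[(i)] $\deg\Delta\leq d-\eta$;
\item[(ii)] $\dv(f_j)+a\Delta\geq a\Theta_\lambda(j/a)$ whenever $f_j\neq0$;
\item[(iii)] $f$ has multiplicity at least $a$ at each point $(u_i,1)$.
\end{itemize}

\begin{proposition}\label{pro:covering}
For every $\eta>0$, some rational point of the cube $[-5n,5n]^h$ is not $\eta$-obstructed.
\end{proposition}

\begin{proof}
We begin by attaching to each rational $\lambda$ a class $L_\lambda$ of square zero. The construction is the usual one for divisors on surfaces with a torus action (compare \cite{IS11}).

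Let $\sigma_0$ and $\sigma$ be the sections $w=0$ and $w=\infty$ of $\bbP^1\times\bbP^1$. We use the same names for curves and their strict transforms. Blow up repeatedly nodes of the union of $\sigma_0$, $\sigma$ and the marked fibers. Each marked fiber becomes a chain from $\sigma$ to $\sigma_0$. A component $Z$ has a multiplicity $r_Z$ and a \emph{slope} $s_Z=\ord_Z(w)/r_Z$. The slopes increase along the chain, consecutive components satisfy $s_{Z'}-s_Z=1/(r_Zr_{Z'})$, and any rational slope can be made to appear. We blow up enough that, whenever $\theta_{\lambda,p}$ has derivative $-s$ on some interval, there is a component of slope $s$ over $p$. Then we blow up the points $(u_i,1)$, with exceptional curves $G_i$. Call the resulting surface $Y_\lambda$.

Put $\theta^*_p(s)=\min_{0\leq y\leq1}(\theta_{\lambda,p}(y)+sy)$ and
\[
L_\lambda=\sigma+dF-\sum_{p\text{ marked}}\ \sum_{Z\text{ over }p}r_Z\,\theta_p^*(s_Z)\,Z-\sum_{i=1}^\ell G_i.
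\]
The function $\theta_p^*$ is affine between consecutive slopes of components. It equals $\theta_{\lambda,p}(1)+s$ below the smallest one and $\theta_{\lambda,p}(0)$ above the largest. Intersecting along the chain, we find that $r_Z\,L_\lambda\cdot Z$ is the drop of the derivative of $\theta_p^*$ at $s_Z$. That is,
\begin{equation}\label{eq:vertical}
r_Z\,L_\lambda\cdot Z=\text{length of }\{y:\theta_{\lambda,p}'(y)=-s_Z\}.
\end{equation}
Over $u_i$, the class $L_\lambda$ has degree $1$ on $G_i$ and $0$ on the other component. Using $\dv(w)=\sigma_0-\sigma+\sum r_Zs_ZZ$, we also get
\[
L_\lambda\cdot\sigma_0=d-\sum_p\theta_p(0),\qquad L_\lambda\cdot\sigma=d-\sum_p\theta_p(1).
\]
Both numbers are non-negative, since $d\geq\ell/2\geq n$. So $L_\lambda$ has non-negative degree on $\sigma_0$, on $\sigma$ and on all vertical curves. Finally, \eqref{eq:vertical} and integration by parts give
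\[
L_\lambda^2=L_\lambda\cdot\sigma+d-\sum_p\int_0^1(\theta_{\lambda,p}-y\,\theta'_{\lambda,p})\,dy-\ell
=2d-2{\textstyle\int}\Theta-\ell=0.
\]

Next let $\Gamma\subset\bbP^1\times\bbP^1$ be a horizontal integral curve other than $\sigma_0$ and $\sigma$, and put $a_\Gamma=\Gamma\cdot F$. For a point $\gamma$ of its normalization, lying over $p(\gamma)\in\bbP^1$, let $e_\gamma$ be the order at $\gamma$ of a local parameter $u$ at $p(\gamma)$, and let $s_\gamma=\ord_\gamma(w)/e_\gamma$. On each toric chart, the $\bbQ$-divisor $\sigma-\sum r_Z\theta_p^*(s_Z)Z$ has a monomial equation $u^{-c}w^{-y}$, where $\theta_p^*(s)=c+ys$ on the range of slopes of that chart. Its local intersection number with the branch $\gamma$ is thus $-e_\gamma\theta^*_{p(\gamma)}(s_\gamma)$. This also holds over unmarked points, where $\theta_p^*(s)=\min\{0,s\}$. Since $\sum_\gamma e_\gamma s_\gamma=0$, we obtain $L_\lambda\cdot\Gamma=a_\Gamma\,\chi_\Gamma(\lambda)$, where
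\[
\chi_\Gamma(\lambda)=d-\sum_{i=1}^\ell\frac{\operatorname{mult}_{(u_i,1)}\Gamma}{a_\Gamma}
+\sum_\gamma\frac{e_\gamma}{a_\Gamma}\max_{0\leq y\leq1}\Big(\big(\tfrac12-y\big)(s_\gamma-\lambda_\gamma)-\theta_{p(\gamma)}(y)\Big).
\]
Here $\lambda_\gamma$ is $\lambda_i$ over $\alpha_i$, is $-\lambda_i$ over $\beta_i$, and is $0$ elsewhere.

This formula defines $\chi_\Gamma$ on all of $\bbR^h$. Over any point the $e_\gamma$ add up to $a_\Gamma$, so
\begin{equation}\label{eq:lipschitz}
|\chi_\Gamma(\lambda)-\chi_\Gamma(\lambda')|\leq\sum_i|\lambda_i-\lambda'_i|.
\end{equation}
Each maximum in the formula is at least $\frac12|s_\gamma-\lambda_\gamma|-\max\theta_{p(\gamma)}$, and each multiplicity is at most $a_\Gamma$. Put $\bar s_i=\sum_{p(\gamma)=\alpha_i}e_\gamma s_\gamma/a_\Gamma$. Then for each $i$
\[
\chi_\Gamma(\lambda)\geq-\frac\ell2-n+\frac12|\lambda_i-\bar s_i|.
\]
So on the open set
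\[
O_\Gamma=\{\lambda\in[-5n,5n]^h:\chi_\Gamma(\lambda)<0\}
\]
we have $|\lambda_i-\bar s_i|<\ell+2n\leq5n$. In particular, no $O_\Gamma$ meets two opposite faces of the cube.

Suppose now that every rational point $\lambda$ of the cube is $\eta$-obstructed. We claim that the $O_\Gamma$ cover the cube. Given $f$ and $\Delta$, let $F_\Delta$ be the pullback of $\Delta$ to $Y_\lambda$, and put
\[
R=\tfrac1a\dv(f)+\sigma+F_\Delta-\sum r_Z\,\theta_p^*(s_Z)\,Z-\sum G_i.
\]
This divisor is effective. Along a component $Z$ of a marked fiber, this follows from (ii) and $\ord_Zf\geq r_Z\min_j(\ord_pf_j+js_Z)$. The same argument with slope $0$ applies to the strict transform of an unmarked fiber. Along $G_i$ it is (iii), and along horizontal curves it holds because $f$ is a polynomial of degree at most $a$ in $w$.

By (i), $R\equiv L_\lambda-\eta'F$ with $\eta'\geq\eta$. Thus $R\cdot F=1$ and $L_\lambda\cdot R\leq-\eta$. As $L_\lambda$ is non-negative on $\sigma_0$, $\sigma$ and the vertical curves, some other component $\Gamma$ of $R$ has $\chi_\Gamma(\lambda)\leq-\eta$. By \eqref{eq:lipschitz}, $O_\Gamma$ contains all points of the cube within a fixed positive distance of $\lambda$. The claim follows.

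It remains to bound the number of sets $O_\Gamma$ containing a rational point $\lambda$. The class $L_\lambda$ is $\bbQ$-effective, has square zero and is not nef. So its Zariski decomposition $P+N$ has $P^2=-N^2>0$. Every integral curve $A$ with $L_\lambda\cdot A\leq0$ is orthogonal to $P$: either $A$ is a component of $N$, or $0\leq P\cdot A\leq-N\cdot A\leq0$. By the Hodge index theorem, the integral curves orthogonal to $P$ are linearly independent, and there are at most $\rho-1$ of them, where $\rho$ is the Picard number of $Y_\lambda$.

Now $\rho-2$ is the sum, over all fibers, of the number of components minus one. By \eqref{eq:vertical}, the number of components over $p$ on which $L_\lambda$ is positive is one more than the number of corners of $\Theta$ at $p$. Hence exactly $\rho-2-\kappa$ vertical curves are orthogonal to $L_\lambda$. It follows that at most $\kappa+1\leq h$ curves $\Gamma$ have $L_\lambda\cdot\Gamma<0$.

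So no rational point lies in $h+1$ of the sets $O_\Gamma$. As these sets are open, no point of the cube does. A finite subcover contradicts Lebesgue's theorem.
\end{proof}

\section{Degeneration to a rational nodal curve}\label{sec:nodal}

Glue $\alpha_i$ to $\beta_i$ on $\bbP^1$ for $1\leq i\leq h$, and let $B'$ be the geometric generic fiber of a smoothing of this nodal curve over $\kk[[t]]$. It is a curve of genus $h$ over the algebraic closure $K$ of $\kk((t))$.

At the $i$-th node the family has a formal equation $uv=t^{c_i}$, with $u$ a coordinate on the branch at $\alpha_i$. If $P\in B'$ specializes to this node, put
\[
\vartheta(P)=\val(u(P))/c_i\in(0,1)\cap\bbQ,\qquad\spe(P)=(1-\vartheta(P))\,\alpha_i+\vartheta(P)\,\beta_i.
\]
Every rational value in $(0,1)$ is taken by infinitely many such $P$. If $P$ specializes to a smooth point, let $\spe(P)$ be that point. Extended linearly, $\spe$ preserves degrees and effectivity of $\bbQ$-divisors.

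Let $\xi$ be a rational function on $B'$ that is a unit at the generic point of the special fiber, with reduction $\bar\xi\in\kk(\bbP^1)$. Then
\begin{equation}\label{eq:slope}
\dv(\bar\xi)=\spe(\dv\xi).
\end{equation}
At smooth points this is the usual specialization of divisors. At the $i$-th node it follows from the slope formula \cite[Section 5]{BPR13}. Indeed, the valuation of $\xi$ along the annulus, divided by $c_i$, is a piecewise affine function of $\vartheta\in[0,1]$ that vanishes at both ends. Its initial slope is $\ord_{\alpha_i}\bar\xi$, its final slope is $-\ord_{\beta_i}\bar\xi$, and each point $P$ of the annulus lowers its slope by $\ord_P\xi$ at $\vartheta(P)$. Therefore $\ord_{\alpha_i}\bar\xi=\sum_P(1-\vartheta(P))\ord_P\xi$ and $\ord_{\beta_i}\bar\xi=\sum_P\vartheta(P)\ord_P\xi$.

\begin{proposition}\label{pro:nodal}
Let $h\geq2n+1$, $\ell\in\{2n,2n+1\}$ and $k'=\ell+12nh$. Let $\Psi'$ be an $n$-bounded weight on $B'$, and let $T'$ be a finite set containing its support. If $(\Psi',a,b',k')$ has positive deficit $\eta$, then some configuration of $k'$ points over $B'\setminus T'$ is not $(\Psi',a,b')$-effective.
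\end{proposition}

\begin{proof}
Put $\Theta=\spe(\Psi')$. Each corner of $\Psi'$ gives at most two corners of $\Theta$. So $\Theta$ satisfies \eqref{eq:theta}, and $\int\Theta=\int\Psi'$. Choose unmarked points $u_1,\dots,u_\ell$. By Proposition \ref{pro:covering} there is a rational $\lambda\in[-5n,5n]^h$ that is not $\eta$-obstructed. Write $\lambda_i=6n(1-2\vartheta_i)$, so that $0<\vartheta_i<1$.

Choose a configuration over $B'\setminus T'$ consisting of the following points:
\begin{itemize}
\item $\ell$ points with $\varphi=1$, over points specializing to $u_1,\dots,u_\ell$;
\item at the $i$-th node, $6n$ points with $\varphi=0$ and $\vartheta=\vartheta_i$;
\item at the $i$-th node, $6n$ points with $\varphi=\infty$ and $\vartheta=1-\vartheta_i$.
\end{itemize}
Let $D_0$ and $D_\infty$ be the reduced divisors on $B'$ lying under the points with $\varphi=0$ and $\varphi=\infty$. By construction
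\begin{equation}\label{eq:shear}
\spe\big(\Psi'(y)+(1-y)D_0+yD_\infty\big)=\Theta_\lambda(y)+3n\sum_i(\alpha_i+\beta_i).
\end{equation}

Suppose that this configuration is effective, with line bundle $M$ and section $f$. Write $M=\calO(D)$, where no point of $D$ specializes to any $u_i$. This is possible because, after a finite base change, the semilocal ring of the total space at the $u_i$ is regular and hence factorial. The $f_j$ are now rational functions with
\[
\dv(f_j)+D\geq a\Psi'(j/a)+(a-j)D_0+jD_\infty.
\]
Multiply $f$ by a constant in $K$ so that all $f_j$ are regular at the generic point of the special fiber and the reduction $\bar f$ is nonzero. Put
\[
\Delta=\tfrac1a\spe(D)-3n\sum_i(\alpha_i+\beta_i).
\]
Then $\deg\Delta=b'/a-6nh=\int\Theta+\ell/2-\eta$, which is condition (i) of Section \ref{sec:covering}. Condition (ii) for $\bar f$ follows from \eqref{eq:slope} and \eqref{eq:shear}. For (iii), expand $f$ in powers of $w-1$. The coefficient of $(w-1)^j$ vanishes to order at least $a-j$ at a point specializing to $u_i$, and has no pole specializing to $u_i$. By \eqref{eq:slope}, its reduction vanishes to order at least $a-j$ at $u_i$. So $\lambda$ is $\eta$-obstructed, a contradiction.
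\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
There are countably many types $(a,m,c)$, and each defines a constructible subset of $\calU_{g,e}$. It suffices to show that none of these subsets is dense. Suppose that one is, so that it contains a nonempty open set.

Put $h=g-3n\geq2n+1$, take $B'$ over $K$ as above, and attach $3n$ elliptic tails to it. The result is a stable curve of genus $g$. Choose coordinates centered at this curve on an \'etale chart of the smooth irreducible stack $\overline{\calM}_g$. Substitute for them power series in a new variable, without constant term and algebraically independent over $K$. This gives a smoothing whose geometric generic fiber $B$ maps to the generic point of the moduli space of curves. Hence $\bbP(V)$ has type $(a,m,c)$ for general $V\in U_B(e)$.

Let $\ell=2n+e$ and $k=8n+\ell+12nh$. Then $k\equiv e\pmod 2$ and $k\geq9n+3h=3g$. Proposition \ref{pro:weights} gives an $n$-bounded weight on $B$ satisfying $(*)$ with positive deficit. Proposition \ref{pro:tails} then gives an $n$-bounded weight on $B'$, with the same deficit, for which all configurations of $\ell+12nh$ points outside a finite set of fibers are effective. This contradicts Proposition \ref{pro:nodal}.
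\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
A vertical curve on an $n$-fold blowup has self-intersection at least $-n$, which gives (a). By Theorem \ref{thm:main}, every integral curve that is not a component of a reducible fiber lies in $Q(X)$. The cone $Q(X)$ is self-dual and contains all nef classes. This gives the description of the nef cone in (b), and that of the Mori cone follows by duality. For (c), apply (b) to $L-\varepsilon\sum E_i$ with $\varepsilon\geq0$. This class lies in $Q(X)$ exactly when $n\varepsilon^2\leq L^2$, and it is non-negative on all vertical curves exactly when $\nu\varepsilon\leq L\cdot F$.
\end{proof}

\end{document}
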